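\documentclass[10pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{a4wide}
\usepackage{hyperref}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ue}{U^\varepsilon}
\newcommand{\UeK}{U^{\varepsilon,K}}
\newcommand{\vb}{\bar{v}}
\newcommand{\vt}{\tilde{v}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

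\title{A short proof of the large and moderate deviations principles and central limit theorem for the stochastic 3D primitive equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Slav\'{i}k's large deviations principle (LDP) for the 3D primitive equations with gradient dependent noise and remove its hypothesis of $H^2$ regularity of the skeleton equation. After a cut-off of the convection term, the solution is a globally Lipschitz function of the stochastic convolution. The LDP for the cut-off equation then follows from a linear estimate, and a deterministic bound for the skeleton equation removes the cut-off. No global a priori estimate for a stochastic equation is needed. The same construction gives the moderate deviations principle and the almost sure central limit theorem.
\end{abstract}

{\small\textbf{\textit{MSC2010---}} 60H15, 60F10, 35Q86}

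\tableofcontents

\section{Introduction}

The primitive equations describe large-scale flows of the ocean and the atmosphere in hydrostatic balance. This paper gives a simpler proof of the limit theorems that govern their solutions under a small multiplicative noise.

The mathematical theory goes back to Lions, Temam and Wang \cite{ltw}, and Cao and Titi \cite{ct} proved that strong solutions in three dimensions are global. Stochastic counterparts were obtained in \cite{dgtz} for multiplicative noise and in \cite{bs,ahhs} for noise containing derivatives of the solution.

Fix $t > 0$. In the notation of Section \ref{sect:prelim}, the horizontal velocity and the temperature form a pair $\Ue$ solving
\begin{equation}
	\label{eq:spde}
	d\Ue + \left[ A\Ue + B(\Ue) + F(\Ue) \right] ds = \sqrt{\eps}\, \sigma(\Ue) \, dW, \qquad \Ue(0) = u_0,
\end{equation}
with paths in $X = C([0,t];V) \cap L^2(0,t;D(A))$. The skeleton equation with control $h \in L^2(0,t;\Uc)$ is
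\begin{equation}
	\label{eq:skeleton}
	U_h' + AU_h + B(U_h) + F(U_h) = \sigma(U_h) h, \qquad U_h(0) = u_0.
\end{equation}

The large deviations principle (LDP) for \eqref{eq:spde} is due to Dong, Zhai and Zhang \cite{dzz} for smoothing noise and to Slav\'{i}k \cite{slavik} for gradient dependent noise. Our main result contains \cite[Theorem 1.1]{slavik}. That theorem makes stronger assumptions on $\sigma$ and requires in addition that $U_h \in L^\infty(0,t;H^2)$ whenever $u_0 \in V \cap H^2$.

\begin{theorem}[LDP]
\label{thm:ldp}
Let $\sigma$ satisfy \eqref{eq:lip.H}--\eqref{eq:sigma.bar}, let $F_U \in L^2(0,t;H)$ and let $u_0 \in V$. Then \eqref{eq:skeleton} has a unique solution $U_h \in X$ for every $h \in L^2(0,t;\Uc)$. Every family $\{\Ue\}_{\eps \in (0,\eps_0]}$ of solutions of \eqref{eq:spde} satisfies the LDP in $X$ with speed $1/\eps$ and good rate function
\[
	I(U) = \inf \left\{ \frac12 \int_0^t |h|^2 \, ds \;\middle|\; U_h = U \right\}.
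\]
\end{theorem}

Smaller deviations from the deterministic solution $U^0$, that is the solution of \eqref{eq:skeleton} with $h = 0$, are described by the linearized equations
\begin{align}
	\label{eq:lin.skeleton}
	R_h' + AR_h + B(U^0,R_h) + B(R_h,U^0) + F_0 R_h &= \sigma(U^0) h, & R_h(0) &= 0,\\
	\label{eq:lin.spde}
	d\hat U + \big[ A\hat U + B(U^0,\hat U) + B(\hat U,U^0) + F_0 \hat U \big] \, ds &= \sigma(U^0) \, dW, & \hat U(0) &= 0,
\end{align}
where $F_0$ is the linear part of $F$. The moderate deviations principle (MDP) and the central limit theorem (CLT) below correspond to \cite[Theorems 1.2 and 1.3]{slavik}, which assume $u_0 \in V \cap H^2$. The limit equation \eqref{eq:lin.spde} is the one used in the proof of the CLT there, see \cite[(5.2)]{slavik}.

\begin{theorem}[MDP]
\label{thm:mdp}
In the setting of Theorem \ref{thm:ldp}, let $\lambda(\eps) \to \infty$ and $\sqrt{\eps}\lambda(\eps) \to 0$ as $\eps \to 0+$. Then $(\Ue - U^0)/(\sqrt{\eps}\lambda(\eps))$ satisfies the LDP in $X$ with speed $\lambda(\eps)^2$ and good rate function $U \mapsto \inf\{ \frac12 \int_0^t |h|^2 \, ds \mid R_h = U \}$.
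\end{theorem}

\begin{theorem}[almost sure CLT]
\label{thm:clt}
In the setting of Theorem \ref{thm:ldp}, the family $\{\Ue\}$ has a modification for which $(\Ue - U^0)/\sqrt{\eps} \to \hat U$ in $X$ almost surely as $\eps \to 0+$. In particular, the original family converges in this way along any given sequence $\eps_n \to 0+$.
\end{theorem}

The closest recent work is that of Agresti and Theewis \cite{at}. They prove the LDP for $H^1$ initial velocities and transport noise acting on the full velocity, a class of noise that neither \cite{slavik} nor this paper covers. They apply an abstract theorem of Theewis \cite{theewis}, which builds on local well-posedness and blow-up criteria and has three global inputs: well-posedness of the stochastic equation, an a priori bound for the skeleton equation, and a uniform bound in probability for the controlled stochastic equation. The same three inputs appear in \cite{slavik}, where they are followed by a Skorokhod representation argument, and where the MDP requires a further series of stochastic estimates. For jump noise see \cite{sls}.

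Our proof uses only the skeleton bound, which we prove in full in Proposition \ref{prop:apriori}. We switch off $B$ when the norm of the path exceeds a level $K$. One Gronwall estimate shows that the resulting equation has a globally Lipschitz solution map (Proposition \ref{prop:lipschitz}). This gives existence, uniqueness and both conditions of the Budhiraja--Dupuis criterion, without Galerkin approximations, blow-up criteria or tightness. For large $K$, the skeleton bound shows that reaching the level $K$ has a large cost. The LDP for the cut-off equation therefore implies that the cut-off can be ignored.

The individual tools are known. Cut-offs in a path norm are used for well-posedness in, e.g., \cite{dbd}, and localization of the LDP is classical for diffusions \cite{azencott}. We use the criterion of \cite{bd} in the form given in \cite{msz}. Auxiliary linear equations for the noise or for a change of control appear in \cite{dzz,slavik,sls}. For the skeleton bound we combine two variants of the argument of \cite{ct}: the $L^4$ estimate of the full velocity from \cite{clt,lt}, and the idea of \cite{hk} to estimate an $L^4$ norm, the barotropic gradient and the vertical derivative together.

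Section \ref{sect:prelim} collects the notation and the standard facts we use. Theorem \ref{thm:ldp} is proved in Section \ref{sect:ldp}, and the other two theorems are deduced in Sections \ref{sect:mdp} and \ref{sect:clt}.

\section{Preliminaries}
\label{sect:prelim}

\subsection{Functional setting}

The setting is that of \cite{slavik}. Let $\Mc = \Mc_0 \times (-\ell,0)$, where $\Mc_0$ is a flat square torus. The operators $\nabla$, $\div$ and $\Delta$ are horizontal, and $\nabla_3 = (\nabla,\partial_z)$. We write $\|\cdot\|_j$ for the norm of $H^j(\Mc)$, $j = 0,1,2$, and $(\cdot,\cdot)$ for the inner product of $L^2(\Mc)$. The symbol $|\cdot|$ denotes the Euclidean norm and also the norm of the separable Hilbert space $\Uc$ of the noise. Put
\[
	\bar u = \frac1\ell \int_{-\ell}^0 u \, dz, \qquad \tilde u = u - \bar u, \qquad w(v) = -\int_{-\ell}^z \div v \, dz',
\]
where $\bar u$ is regarded as a function on $\Mc$. The unknown is $U = (v,T)$, and the spaces are
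\begin{gather*}
	H_1 = \{ v \in L^2(\Mc;\Rb^2) \mid \div \vb = 0 \}, \qquad H = H_1 \times L^2(\Mc), \qquad V = H \cap H^1,\\
	D(A) = \{ U \in H \cap H^2 \mid \partial_z U = 0 \text{ at } z = -\ell, \ \ \partial_z v = 0 \text{ and } \partial_z T + \alpha T = 0 \text{ at } z = 0 \},
\end{gather*}
with $\alpha \geq 0$. Let $P$ be the orthogonal projection of $L^2$ onto $H_1$ and let $P_H(v,T) = (Pv,T)$. Since $\tilde u \in H_1$ for every $u \in L^2(\Mc;\Rb^2)$,
\begin{equation}
	\label{eq:projection}
	u - Pu \ \text{does not depend on } z \quad \text{and} \quad \|u - Pu\|_0 \leq \|\bar u\|_0.
\end{equation}
With constants $\mu_v, \nu_v, \mu_T, \nu_T > 0$ and $f_0, \beta \in \Rb$, the operators in \eqref{eq:spde} are
\begin{align*}
	AU &= (A_1 v, A_2 T) = \left( -\mu_v \Delta v - \nu_v \partial_{zz} v, \ -\mu_T \Delta T - \nu_T \partial_{zz} T \right),\\
	B(U,U^\sharp) &= P_H \left( (v \cdot \nabla) U^\sharp + w(v) \partial_z U^\sharp \right), \qquad B(U) = B(U,U),\\
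	F(U) &= F_0 U + F_U, \qquad F_0 U = P_H \Big( f_0 \vec k \times v - \beta \nabla \int_z^0 T \, dz', \ 0 \Big).
\end{align*}
The operator $F_0 \colon V \to H$ is bounded. By separation of variables, $A$ is self-adjoint and nonnegative on $H$, has compact resolvent and form domain $V$, and its graph norm is equivalent to $\|\cdot\|_2$.

We use a single anisotropic norm, $[u] = \|u\|_{L^4(\Mc_0;L^2(-\ell,0))}$. The Minkowski inequality and the two-dimensional Ladyzhenskaya inequality give
\begin{equation}
	\label{eq:lady}
	[u]^2 \leq \int_{-\ell}^0 \|u(\cdot,z)\|_{L^4(\Mc_0)}^2 \, dz \leq C \|u\|_0 \|u\|_1.
\end{equation}
From $\sup_z |w(v)| \leq C \|\nabla v\|_{L^2(-\ell,0)}$ we get
\begin{equation}
	\label{eq:w}
	\| w(v) \partial_z u \|_0 \leq C [\nabla v] [\partial_z u].
\end{equation}
These two bounds, together with $\|(v \cdot \nabla) u\|_0 \leq \|v\|_{L^6} \|\nabla u\|_{L^3}$ and $H^1 \hookrightarrow L^6$, yield
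\begin{equation}
	\label{eq:B}
	\| B(U,U^\sharp) \|_0^2 \leq C \|v\|_1 \|v\|_2 \|U^\sharp\|_1 \|U^\sharp\|_2.
\end{equation}

Let $L_2$ denote the Hilbert--Schmidt class. We assume that $\sigma = (\sigma_1,\sigma_2)$ maps $V$ to $L_2(\Uc,H)$ and $D(A)$ to $L_2(\Uc,V)$, with
\begin{align}
	\label{eq:lip.H}
	\| \sigma(U) - \sigma(U^\sharp) \|_{L_2(\Uc,H)} &\leq C \|U - U^\sharp\|_1, & U, U^\sharp &\in V,\\
	\label{eq:lip.V}
	\| \sigma(U) - \sigma(U^\sharp) \|_{L_2(\Uc,V)} &\leq C \|U - U^\sharp\|_2, & U, U^\sharp &\in D(A).
\end{align}
We also assume that for $U \in D(A)$ and $\xi \in \Uc$ the field $g = \sigma_1(U)\xi$ satisfies
\begin{align}
	\label{eq:sigma.tilde}
	\| \tilde g \|_{L^4} &\leq C |\xi| \left( 1 + \|v\|_1 \right),\\
	\label{eq:sigma.bar}
	\| \nabla \bar g \|_0 + \| \partial_z g \|_0 &\leq C |\xi| \left( 1 + \|U\|_1 + \|\Delta \vb\|_0 + \|\nabla_3 \partial_z v\|_0 \right).
\end{align}
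No constant has to be small. These conditions follow from \cite[(2.14)--(2.21)]{slavik}. Indeed, \eqref{eq:lip.H} and \eqref{eq:lip.V} are (2.16) and (2.17) there, and (2.20) and (2.21) give \eqref{eq:sigma.bar} even for the Hilbert--Schmidt norms. Condition (2.18) bounds $\sum_j \|(\sigma_1(U)e_j)^\sim\|_{L^6}^2$ by $C(1 + \|\vt\|_{L^6}^2)$ for an orthonormal basis $(e_j)$ of $\Uc$. It implies \eqref{eq:sigma.tilde} by the Cauchy--Schwarz inequality and $H^1 \hookrightarrow L^6 \hookrightarrow L^4$.

For $s \leq t$ we equip $X_s = C([0,s];V) \cap L^2(0,s;D(A))$ with the norm
\[
	\|Y\|_{X_s}^2 = \sup_{r \leq s} \|Y(r)\|_1^2 + \int_0^s \|Y(r)\|_2^2 \, dr,
\]
which we also use for single components. It is continuous and nondecreasing in $s$, and $X = X_t$. The Gronwall lemma will be used in the following form.

\begin{lemma}
\label{lemma:gronwall}
For $Y \in X_s$ and $0 \leq m \in L^2(0,s)$ let
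\[
	\Ec_m(Y,r) = \int_0^r \left( m(\rho) \|Y\|_{X_\rho} \|Y(\rho)\|_2 + m(\rho)^2 \|Y\|_{X_\rho}^2 \right) d\rho.
\]
If $\|Y\|_{X_r}^2 \leq a + \Ec_m(Y,r)$ for all $r \leq s$, then $\|Y\|_{X_s}^2 \leq 2a \exp ( 3 \int_0^s m^2 \, dr )$.
\end{lemma}

\begin{proof}
The Young inequality gives $\Ec_m(Y,r) \leq \frac12 \|Y\|_{X_r}^2 + \frac32 \int_0^r m^2 \|Y\|_{X_\rho}^2 \, d\rho$. Absorb the first term and apply the Gronwall lemma.
\end{proof}

\subsection{Definition of a solution}

Let $W$ be a cylindrical Wiener process in $\Uc$ on a stochastic basis satisfying the usual conditions. Its paths are continuous in a larger Hilbert space $\Uc_0$. Let $S(s) = e^{-sA}$. For $f \in L^2(0,t;H)$ and an adapted process $U$ with paths in $X$ we put
\[
	(S * f)(s) = \int_0^s S(s-r) f(r) \, dr, \qquad \Zc(U)(s) = \int_0^s S(s-r) \sigma(U(r)) \, dW(r).
\]
We need two standard facts about linear equations. They follow from the energy identity in the triple $D(A) \subset V \subset H$, see \cite[Section 4.2]{lr}, and the Burkholder--Davis--Gundy inequality. First, for $u \in V$ the function $Su + S*f$ is the unique solution in $X \cap H^1(0,t;H)$ of $Y' + AY = f$, $Y(0) = u$, and
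\begin{equation}
	\label{eq:linear}
	\| Su + S*f \|_{X_s}^2 \leq C \|u\|_1^2 + C \int_0^s \|f\|_0^2 \, dr, \qquad s \leq t.
\end{equation}
Second, if $\Phi$ is progressively measurable with paths in $L^2(0,t;L_2(\Uc,V))$, then its stochastic convolution $Z$ has paths in $X$, and $\Eb \|Z\|_{X_\tau}^2 \leq C\, \Eb \int_0^\tau \|\Phi\|_{L_2(\Uc,V)}^2 \, dr$ for all stopping times $\tau \leq t$. By \eqref{eq:lip.V} this gives
\begin{equation}
	\label{eq:Z}
	\Eb \|\Zc(U) - \Zc(U^\sharp)\|_{X_\tau}^2 \leq C\, \Eb \|U - U^\sharp\|_{X_\tau}^2, \qquad \Eb \|\Zc(U)\|_{X_\tau}^2 \leq C \left( 1 + \Eb \|U\|_{X_\tau}^2 \right).
\end{equation}

For $U \in X$ the functions $B(U)$, $F(U)$ and $\sigma(U)h$ belong to $L^2(0,t;H)$, by \eqref{eq:B} and \eqref{eq:lip.H}. A \emph{solution} of \eqref{eq:spde} is an adapted process with paths in $X$ such that almost surely
\[
	\Ue = Su_0 - S * \left( B(\Ue) + F(\Ue) \right) + \sqrt{\eps}\, \Zc(\Ue).
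\]
Solutions of the other equations are defined in the same way. By the linear theory, the strong solutions of \cite[Definition 2.2]{slavik} are solutions in this sense. In \cite[Theorem 2.3]{slavik} their existence for $\eps \leq \eps_0$, with $\eps_0$ independent of $u_0$, is quoted from \cite{bs}. Our theorems hold for any such $\eps_0$. That existence result plays no part in our proofs, see Remark \ref{rem:explosion}.

\subsection{Large deviations principle}

Let $\kappa_\eps \to \infty$. A family of $X$-valued random variables $Y^\eps$ satisfies the LDP with speed $\kappa_\eps^2$ and good rate function $I \colon X \to [0,\infty]$ if the sets $\{I \leq M\}$, $M < \infty$, are compact and
\[
	\limsup_{\eps \to 0+} \kappa_\eps^{-2} \log \Pb(Y^\eps \in \mathcal{C}) \leq -\inf_{\mathcal{C}} I, \qquad \liminf_{\eps \to 0+} \kappa_\eps^{-2} \log \Pb(Y^\eps \in \mathcal{O}) \geq -\inf_{\mathcal{O}} I
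\]
for all closed sets $\mathcal{C}$ and open sets $\mathcal{O}$. The set $\Tc_M = \{ h \in L^2(0,t;\Uc) \mid \frac12 \int_0^t |h|^2 \, ds \leq M \}$ carries the weak topology, in which it is compact and metrizable. Let $\Ac_M$ be the set of predictable processes with paths in $\Tc_M$. The next result is \cite[Theorem 4.4]{bd} in the form of \cite{msz}, with the small parameter written as $\kappa_\eps^{-2}$.

\begin{theorem}
\label{thm:criterion}
Let $\Gc^\eps \colon C([0,t];\Uc_0) \to X$ and $\Gc^0 \colon L^2(0,t;\Uc) \to X$ be Borel maps such that for every $M > 0$
\begin{enumerate}
	\item the restriction of $\Gc^0$ to $\Tc_M$ is continuous,
	\item $\Gc^\eps( W + \kappa_\eps \int_0^\cdot h_\eps \, ds ) - \Gc^0(h_\eps) \to 0$ in probability for every family $\{h_\eps\} \subset \Ac_M$.
\end{enumerate}
Then $\Gc^\eps(W)$ satisfies the LDP with speed $\kappa_\eps^2$ and good rate function $U \mapsto \inf\{ \frac12 \int_0^t |h|^2 \, ds \mid \Gc^0(h) = U \}$.
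\end{theorem}

\section{Large deviations principle}
\label{sect:ldp}

From now on the assumptions of Theorem \ref{thm:ldp} are in force. Constants may depend on $t$, $u_0$ and the coefficients of the equation.

\subsection{Skeleton equation}

We begin with the only step that uses more about $B$ than bilinearity and \eqref{eq:B}.

\begin{proposition}
\label{prop:apriori}
For every $M > 0$ there is $K_M \geq \|u_0\|_1$ with the following property. If $h \in \Tc_M$, $s \leq t$ and $U \in X_s$ solves \eqref{eq:skeleton} on $[0,s]$, then $\|U\|_{X_s} \leq K_M$.
\end{proposition}

\begin{proof}
The constants $c, C > 0$ may depend on $M$ but not on $h$, $s$ or $U$. We have $U \in X_s \cap H^1(0,s;H)$, and in particular $U \in C([0,s];L^6)$. The chain rules below therefore follow by mollification in time.

\emph{Step 1: energy.} The field $(v,w(v))$ is divergence free and tangent to the boundary, so $(B(U),U) = 0$. By \eqref{eq:lip.H},
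\begin{equation}
	\label{eq:forces}
	\|F(U)\|_0 + \|\sigma(U)h\|_0 \leq \|F_U\|_0 + C (1 + |h|) (1 + \|U\|_1).
\end{equation}
Testing \eqref{eq:skeleton} with $U$ gives
\[
	\left( \|U\|_0^2 \right)' + c \|U\|_1^2 \leq C \left( 1 + |h|^2 + \|F_U\|_0^2 \right) \left( 1 + \|U\|_0^2 \right).
\]
The Gronwall lemma yields
\begin{equation}
	\label{eq:energy}
	\sup_{[0,s]} \|U\|_0 + \int_0^s k \, dr \leq C, \qquad \text{where } k = 1 + |h|^2 + \|F_U\|_0^2 + \|U\|_1^2.
\end{equation}

\emph{Step 2: the $L^4$ norm of $v$ and the $L^2$ norms of $\nabla \vb$ and $\partial_z v$.} The velocity solves
\begin{equation}
	\label{eq:v}
	v' + A_1 v + PN = f + g, \qquad N = (v \cdot \nabla) v + w(v) \partial_z v, \qquad g = \sigma_1(U) h,
\end{equation}
where $f$ is the velocity component of $-F(U)$, so that $\|f\|_0^2 \leq Ck$. Define
\begin{align*}
	E &= 1 + \|v\|_{L^4}^4, & D &= E + \int_{\Mc} |v|^2 |\nabla_3 v|^2,\\
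	Q &= 1 + \|\nabla \vb\|_0^2 + \|\partial_z v\|_0^2, & G &= k + \|\Delta \vb\|_0^2 + \|\nabla_3 \partial_z v\|_0^2.
\end{align*}
An integration by parts in $z$ shows that $\bar N$ is the vertical average of $(v \cdot \nabla) v + (\div v) v$. Hence
\begin{equation}
	\label{eq:Nbar}
	\|\bar N\|_0 + \big\| |v|^2 \big\|_1 \leq C D^{1/2}.
\end{equation}
By \eqref{eq:lip.H} and \eqref{eq:sigma.tilde} we have $\|\bar g\|_0 + \|\tilde g\|_{L^4} \leq Ck$. Using $k \leq G$, then \eqref{eq:sigma.bar}, and then \eqref{eq:lady} for $\bar g$, we obtain
\begin{equation}
	\label{eq:g}
	\|\bar g\|_1 + \|\partial_z g\|_0 \leq C k^{1/2} G^{1/2}, \qquad \|g\|_{L^4} \leq \|\tilde g\|_{L^4} + C[\bar g] \leq C k^{3/4} G^{1/4}.
\end{equation}

Take the $L^2$ product of \eqref{eq:v} with $|v|^2 v$. We have $(A_1 v, |v|^2 v) \geq c(D - E)$ and, as in Step 1, $(N,|v|^2 v) = 0$. The remaining part $N - PN$ of the convection term does not depend on $z$. By \eqref{eq:projection}, \eqref{eq:lady}, \eqref{eq:energy}, \eqref{eq:Nbar} and \eqref{eq:g},
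\begin{align*}
	\left| (N - PN, |v|^2 v) \right| &\leq C \|\bar N\|_0 \, [v] \, \big[ |v|^2 \big] \leq C D^{1/2} k^{1/4} (ED)^{1/4},\\
	\left| (f, |v|^2 v) \right| &\leq \|f\|_0 \|v\|_{L^3} \big\| |v|^2 \big\|_{L^6} \leq C k^{1/2} E^{1/4} D^{1/2},\\
	\left| (g, |v|^2 v) \right| &\leq \|g\|_{L^4} E^{3/4} \leq C (kE)^{3/4} G^{1/4}.
\end{align*}
By the Young inequality, for every $\delta > 0$ and with $c$ independent of $\delta$,
\begin{equation}
	\label{eq:E}
	E' + cD \leq \delta G + C_\delta k E.
\end{equation}

Next test \eqref{eq:v} with $\varphi = -\Delta \vb - \partial_{zz} v \in H_1$. The Neumann condition gives $(v',\varphi) = Q'/2$ and
\begin{align*}
	(A_1 v,\varphi) &= \mu_v \|\Delta \vb\|_0^2 + \mu_v \|\nabla \partial_z v\|_0^2 + \nu_v \|\partial_{zz} v\|_0^2 \geq c(G - k),\\
	(f + g,\varphi) &= (f,\varphi) + (\nabla \bar g, \nabla \vb) + (\partial_z g, \partial_z v) \leq C (kQG)^{1/2}.
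\end{align*}
Integrating by parts first vertically and then horizontally, we find
\[
	(w(v) \partial_z v, \partial_{zz} v) = \frac12 \int_{\Mc} (\div v) |\partial_z v|^2 = -((v \cdot \nabla) \partial_z v, \partial_z v).
\]
Therefore
\[
	|(PN,\varphi)| = \left| (\bar N, \Delta \vb) + ((v \cdot \nabla) v, \partial_{zz} v) - ((v \cdot \nabla) \partial_z v, \partial_z v) \right| \leq C (DG)^{1/2},
\]
and the Young inequality gives
\begin{equation}
	\label{eq:Q}
	Q' + cG \leq C D + C k Q.
\end{equation}
Add $\eta$ times \eqref{eq:Q} to \eqref{eq:E}. Choose $\eta > 0$ so small that the term $\eta CD$ is absorbed, and then $\delta$ so small that $\delta G$ is absorbed. This gives $(E + \eta Q)' + c(D + G) \leq Ck(E + \eta Q)$, and by \eqref{eq:energy}
\begin{equation}
	\label{eq:intermediate}
	\sup_{[0,s]} (E + Q) + \int_0^s (D + G) \, dr \leq C.
\end{equation}

\emph{Step 3: the full norm.} By \eqref{eq:energy} and \eqref{eq:intermediate}, $\|\vb\|_{X_s} \leq C$. The other part of $v$ solves $\vt' + A_1 \vt = \tilde f + \tilde g - \tilde N$. By \eqref{eq:sigma.tilde}, \eqref{eq:w} and \eqref{eq:lady},
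\[
	\| \tilde f + \tilde g - \tilde N \|_0^2 \leq C \left( k + D + [\partial_z v]^2 \|v\|_1 \|v\|_2 + |h|^2 \|v\|_1^2 \right).
\]
Thus \eqref{eq:linear} gives $\|v\|_{X_r}^2 \leq C + \Ec_m(v,r)$ for $r \leq s$, with $m = C([\partial_z v]^2 + |h|)$. Since $[\partial_z v]^4 \leq CQG$, we have $\int_0^s m^2 \, dr \leq C$, and Lemma \ref{lemma:gronwall} yields $\|v\|_{X_s} \leq C$.

Finally, \eqref{eq:linear}, \eqref{eq:B} and \eqref{eq:forces} give $\|U\|_{X_r}^2 \leq C + \Ec_m(U,r)$ with $m = C(1 + |h| + \|v\|_1 \|v\|_2)$. We have just bounded this $m$ in $L^2(0,s)$, so Lemma \ref{lemma:gronwall} applies again.
\end{proof}

We now introduce the cut-off. Fix $K > \|u_0\|_1$ and let $\theta(x) = \min\{1,(K+1-x)^+\}$. For $U \in X$ put $\theta_U(s) = \theta(\|U\|_{X_s})$ and
\[
	\Psi_h(U) = Su_0 + S * \left( \sigma(U) h - F(U) - \theta_U B(U) \right).
\]
If $\|U\|_{X_s} \leq K$, then on $[0,s]$ the equation $U = \Psi_h(U)$ is the same as \eqref{eq:skeleton}.

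\begin{proposition}
\label{prop:lipschitz}
For every $h \in \Tc_M$ and $Z \in X$ the equation $U = \Psi_h(U) + Z$ has a unique solution $U = \Gamma_h(Z)$ in $X$. Moreover, there is $L = L(K,M)$ such that, if $U, U^\sharp \in X$ satisfy $U = \Psi_h(U) + Z$ and $U^\sharp = \Psi_h(U^\sharp) + Z^\sharp$ on $[0,s]$, then
\begin{equation}
	\label{eq:stability}
	\|U - U^\sharp\|_{X_s} \leq L \|Z - Z^\sharp\|_{X_s}.
\end{equation}
\end{proposition}

\begin{proof}
For $U \in X$ let $m_U(r) = \|U(r)\|_1 \|U(r)\|_2$ if $\|U\|_{X_r} \leq K+1$, and let $m_U(r) = 0$ otherwise. Then $\int_0^t m_U^2 \, dr \leq (K+1)^4$.

Let $U, U^\sharp \in X$ and $Y = U - U^\sharp$. Fix a time $r$ and suppose that $\|U\|_{X_r} \leq \|U^\sharp\|_{X_r}$. In the identity
\[
	\theta_U B(U) - \theta_{U^\sharp} B(U^\sharp) = (\theta_U - \theta_{U^\sharp}) B(U) + \theta_{U^\sharp} \left( B(U,Y) + B(Y,U^\sharp) \right)
\]
the first term on the right vanishes at time $r$ unless $\|U\|_{X_r} \leq K+1$. The second vanishes unless both norms are at most $K+1$. Since $|\theta_U(r) - \theta_{U^\sharp}(r)| \leq \|Y\|_{X_r}$, the bound \eqref{eq:B} gives at time $r$
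\[
	\| \theta_U B(U) - \theta_{U^\sharp} B(U^\sharp) \|_0^2 \leq C (m_U + m_{U^\sharp})^2 \|Y\|_{X_r}^2 + C (m_U + m_{U^\sharp}) \|Y\|_{X_r} \|Y(r)\|_2.
\]
This inequality is symmetric in $U$ and $U^\sharp$, so it holds for almost every $r$. With \eqref{eq:lip.H} and \eqref{eq:linear} we obtain
\begin{equation}
	\label{eq:Psi}
	\| \Psi_h(U) - \Psi_h(U^\sharp) \|_{X_r}^2 \leq \Ec_m(Y,r), \qquad m = C \left( 1 + |h| + m_U + m_{U^\sharp} \right).
\end{equation}
The norm of $m$ in $L^2(0,t)$ is bounded in terms of $K$ and $M$ alone. By the Cauchy--Schwarz inequality, $\Psi_h$ is therefore globally Lipschitz on $X$, with some constant $L_0 > 0$.

Let $J_\gamma = \Id - \gamma \Psi_h$ for $\gamma \in [0,1]$. For $r \leq s$, \eqref{eq:Psi} gives $\|Y\|_{X_r}^2 \leq 2 \|J_\gamma(U) - J_\gamma(U^\sharp)\|_{X_s}^2 + \Ec_{2m}(Y,r)$. By Lemma \ref{lemma:gronwall},
\[
	\|U - U^\sharp\|_{X_s} \leq L \|J_\gamma(U) - J_\gamma(U^\sharp)\|_{X_s}
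\]
with $L$ independent of $\gamma$. The case $\gamma = 1$ is \eqref{eq:stability} and implies uniqueness.

Existence follows by the method of continuity. If $J_\gamma$ is onto, then its inverse is $L$-Lipschitz, and $J_{\gamma'}(U) = Z$ is equivalent to $U = J_\gamma^{-1}(Z + (\gamma' - \gamma) \Psi_h(U))$. The right-hand side is a contraction when $|\gamma' - \gamma| < 1/(LL_0)$. Starting from $J_0 = \Id$, we reach $\gamma = 1$ in finitely many steps.
\end{proof}

We write $U_h^K = \Gamma_h(0)$ for the solution of the cut-off skeleton equation.

\begin{proposition}
\label{prop:skeleton}
The map $h \mapsto U_h^K$ is continuous from $\Tc_M$ to $X$, and hence bounded. If $h \in \Tc_M$ and $K > K_M$, then $U_h^K$ is the unique solution $U_h$ of \eqref{eq:skeleton}.
\end{proposition}

\begin{proof}
Let $h, h^\sharp \in \Tc_M$ and put $\Phi = \sigma(U_h^K) \in C([0,t];L_2(\Uc,H))$. Then $U_h^K = \Psi_{h^\sharp}(U_h^K) + S*(\Phi(h - h^\sharp))$, so \eqref{eq:stability} gives
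\[
	\|U_h^K - U_{h^\sharp}^K\|_X \leq L \| S*(\Phi(h - h^\sharp)) \|_X.
\]
For continuity it suffices to show that
\begin{equation}
	\label{eq:compact}
	\xi \mapsto S*(\Phi \xi) \ \text{is a compact operator from } L^2(0,t;\Uc) \text{ to } X.
\end{equation}
Let $\Pi_n$ be the projection onto the span of the first $n$ eigenfunctions of $A$. The operator $\xi \mapsto S*(\Pi_n \Phi \xi)$ is bounded into $H^1(0,t;\Pi_n H)$, and hence compact into $X$ by the Arzel\`a--Ascoli theorem. By the Dini theorem, $\|\Phi - \Pi_n \Phi\|_{L_2(\Uc,H)} \to 0$ uniformly on $[0,t]$. By \eqref{eq:linear} the operators converge in norm, which proves \eqref{eq:compact}.

Let $K > K_M$. If $\|U_h^K\|_{X_s} = K$ for some $s$, then $U_h^K$ solves \eqref{eq:skeleton} on $[0,s]$, contradicting Proposition \ref{prop:apriori}. By continuity in $s$ we get $\|U_h^K\|_X < K$, so $U_h^K$ solves \eqref{eq:skeleton} on $[0,t]$. Conversely, any solution of \eqref{eq:skeleton} has norm at most $K_M$ and is therefore the fixed point of $\Psi_h$.
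\end{proof}

\subsection{Preliminary estimate}
\label{sect:estimate}

Keep $K$ fixed and consider the cut-off stochastic equation
\begin{equation}
	\label{eq:cutoff}
	U = \Psi_0(U) + \sqrt{\eps}\, \Zc(U), \qquad \text{that is,} \qquad U = \Gamma_0\left( \sqrt{\eps}\, \Zc(U) \right).
\end{equation}
By \eqref{eq:stability}, the restriction of $\Gamma_0(Z)$ to $[0,s]$ is a Lipschitz function of the restriction of $Z$, so $\Gamma_0$ preserves adaptedness. From now on let $\eps$ be so small that $CL^2 \eps \leq 1/4$, with $C$ from \eqref{eq:Z} and $L = L(K,1)$. Then $U \mapsto \Gamma_0(\sqrt{\eps}\Zc(U))$ is a $\frac12$-contraction on the adapted elements of $L^2(\Omega;X)$. Denote its fixed point by $\UeK$.

Each Picard iterate, and hence the limit, is a Borel function of the driving process that does not depend on the stochastic basis. Thus there is a Borel map $\Gc^\eps \colon C([0,t];\Uc_0) \to X$ that sends any cylindrical Wiener process to a solution of \eqref{eq:cutoff} driven by it, and $\UeK = \Gc^\eps(W)$.

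\begin{proposition}
\label{prop:stochastic}
Any solution $\Ue$ of \eqref{eq:spde} satisfies
\begin{equation}
	\label{eq:agree}
	\Ue = \UeK \quad \text{almost surely on } \{ \|\UeK\|_X < K \}.
\end{equation}
Moreover, for every $M > 0$ there are $C, \eps_1 > 0$, depending on $K$ and $M$, such that
\begin{equation}
	\label{eq:controlled}
	\Eb \left\| \Gc^\eps \left( W + \frac{1}{\sqrt{\eps}} \int_0^\cdot h \, ds \right) - U_h^K \right\|_X^2 \leq C \eps, \qquad h \in \Ac_M, \quad \eps \leq \eps_1.
\end{equation}
\end{proposition}

\begin{proof}
Let $\tau = t \wedge \inf\{ s \mid \|\Ue\|_{X_s} \geq K \}$. Both $\Ue$ and $\UeK$ solve \eqref{eq:cutoff} on $[0,\tau]$. Applying \eqref{eq:stability} pathwise and then \eqref{eq:Z}, we get
\[
	\Eb \|\Ue - \UeK\|_{X_\tau}^2 \leq \tfrac14 \Eb \|\Ue - \UeK\|_{X_\tau}^2 < \infty.
\]
So the two processes agree on $[0,\tau]$. If $\|\UeK\|_X < K$, then $\|\Ue\|_{X_\tau} < K$, which forces $\tau = t$. This proves \eqref{eq:agree}.

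Let $Y = \Gc^\eps(W + \eps^{-1/2} \int_0^\cdot h \, ds)$. By the Girsanov theorem, the argument of $\Gc^\eps$ is a cylindrical Wiener process under an equivalent measure, and $Y$ solves \eqref{eq:cutoff} driven by it. In terms of $W$ this reads
\[
	Y = \Psi_h(Y) + \sqrt{\eps}\, \Zc(Y).
\]
Let $\tau_n = t \wedge \inf\{ s \mid \|Y\|_{X_s} \geq n \}$. By \eqref{eq:stability}, \eqref{eq:Z} and the boundedness of $U_h^K$ on $\Tc_M$,
\[
	\Eb \|Y - U_h^K\|_{X_{\tau_n}}^2 \leq C \eps \left( 1 + \Eb \|Y\|_{X_{\tau_n}}^2 \right) \leq C \eps \left( 1 + \Eb \|Y - U_h^K\|_{X_{\tau_n}}^2 \right) < \infty,
\]
with $C$ independent of $n$, $h$ and $\eps$. For small $\eps$ we absorb the last expectation and let $n \to \infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ldp}}

The skeleton equation is uniquely solvable by Proposition \ref{prop:skeleton}. For each $K$, that proposition and \eqref{eq:controlled} are the two conditions of Theorem \ref{thm:criterion} with $\Gc^0(h) = U_h^K$ and $\kappa_\eps = \eps^{-1/2}$. Hence $\UeK$ satisfies the LDP with the good rate function
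\[
	I_K(U) = \inf \left\{ \frac12 \int_0^t |h|^2 \, ds \;\middle|\; U_h^K = U \right\}.
\]

Given $M > 0$, choose $K > K_M$. For $h \in \Tc_M$ we have $U_h^K = U_h$ and $\|U_h\|_X < K$. It follows that
\[
	I_K \wedge M = I \wedge M \quad \text{on } X, \qquad I_K \geq M \quad \text{on the closed set } \{ \|U\|_X \geq K \}.
\]
In particular, $\{I \leq M'\} = \{I_K \leq M'\}$ is compact for $M' < M$. Since $M$ is arbitrary, $I$ is good. By \eqref{eq:agree} and the upper bound in the LDP for $\UeK$,
\begin{equation}
	\label{eq:negligible}
	\limsup_{\eps \to 0+} \eps \log \Pb( \Ue \neq \UeK ) \leq \limsup_{\eps \to 0+} \eps \log \Pb( \|\UeK\|_X \geq K ) \leq -M.
\end{equation}
The probabilities that $\Ue$ and $\UeK$ lie in a given Borel set differ by at most $\Pb(\Ue \neq \UeK)$. For a closed set $\mathcal{C}$ we therefore get
\[
	\limsup_{\eps \to 0+} \eps \log \Pb(\Ue \in \mathcal{C}) \leq -\inf_{\mathcal{C}} (I_K \wedge M) = -\inf_{\mathcal{C}} (I \wedge M).
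\]
If $\mathcal{O}$ is open and $\inf_{\mathcal{O}} I < M$, then $\inf_{\mathcal{O}} I_K = \inf_{\mathcal{O}} I$. By \eqref{eq:negligible}, $\Pb(\Ue \neq \UeK)$ is then of strictly smaller exponential order than $\Pb(\UeK \in \mathcal{O})$, and so
\[
	\liminf_{\eps \to 0+} \eps \log \Pb(\Ue \in \mathcal{O}) \geq -\inf_{\mathcal{O}} I.
\]
Letting $M \to \infty$ gives both bounds of the LDP. \qed

\begin{remark}
\label{rem:explosion}
The process $\Ue$ enters only through \eqref{eq:agree}, whose proof uses the equation only until the norm reaches $K$. The argument thus applies equally to solutions defined up to a time at which their $X_s$-norm tends to infinity, with $\Ue$ set to $0$ if this happens by time $t$.
\end{remark}

\section{Moderate deviations principle}
\label{sect:mdp}

In the last two sections we fix $K > K_1$, so that $U^0 = \Gamma_0(0)$ and $\|U^0\|_X < K$.

\subsection{Skeleton equation}

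Define a linear operator on $X$ by $\Lc Y = -S*( B(U^0,Y) + B(Y,U^0) + F_0 Y )$. By \eqref{eq:B} and \eqref{eq:linear}, the estimate \eqref{eq:Psi} holds with $\Lc$ in place of $\Psi_h$ and $m = C(1 + \|U^0\|_1 \|U^0\|_2)$. The rest of the proof of Proposition \ref{prop:lipschitz} uses only that estimate. Hence $\Lambda = (\Id - \Lc)^{-1}$ exists, is bounded on $X$ and preserves adaptedness. The unique solutions of \eqref{eq:lin.skeleton} and \eqref{eq:lin.spde} are
\[
	R_h = \Lambda \left( S*(\sigma(U^0) h) \right), \qquad \hat U = \Lambda \Zc(U^0).
\]
By \eqref{eq:compact}, the map $h \mapsto R_h$ is continuous on each $\Tc_M$.

Let $Y = \Gamma_0(Z) - U^0$, so that $\|Y\|_X \leq L \|Z\|_X$. For small $Z$ the cut-off is inactive and $Y = \Lc Y - S*B(Y) + Z$. Since $\|S*B(Y)\|_X \leq C \|Y\|_X^2$, we conclude that
\begin{equation}
	\label{eq:taylor}
	\| \Gamma_0(Z) - U^0 - \Lambda Z \|_X \leq C \|Z\|_X^2 \qquad \text{for all sufficiently small } Z \in X.
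\end{equation}

\subsection{Proof of Theorem \ref{thm:mdp}}

Write $\lambda = \lambda(\eps)$ and $a = \sqrt{\eps}\lambda$, and let $\eps$ be small. For $h \in \Tc_M$ we have $U_{ah}^K = \Gamma_0( a\, S*(\sigma(U_{ah}^K) h) )$, and $U_{ah}^K$ is bounded uniformly in $h$ and $a \leq 1$. So \eqref{eq:stability} gives $\|U_{ah}^K - U^0\|_X \leq Ca$. Then \eqref{eq:taylor} and \eqref{eq:lip.H} give
\[
	\| U_{ah}^K - U^0 - a R_h \|_X \leq C a^2, \qquad h \in \Tc_M.
\]
Combining this with \eqref{eq:controlled} for the control $ah$, we obtain for all $h \in \Ac_M$
\[
	\Eb \left\| \frac1a \left( \Gc^\eps \Big( W + \lambda \int_0^\cdot h \, ds \Big) - U^0 \right) - R_h \right\|_X^2 \leq C \left( \lambda^{-2} + a^2 \right) \to 0.
\]
Theorem \ref{thm:criterion} with $\kappa_\eps = \lambda$ yields the required LDP for $(\UeK - U^0)/a$. By \eqref{eq:negligible} with $M = 1$, we have $\lambda^{-2} \log \Pb(\Ue \neq \UeK) \leq -1/(2a^2)$ for small $\eps$, and the right-hand side tends to $-\infty$. Hence $(\Ue - U^0)/a$ satisfies the same LDP. \qed

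\section{Proof of Theorem \ref{thm:clt}}
\label{sect:clt}

Put $\delta = \sqrt{\eps}$ and $Y^\delta = \UeK$, where $\delta$ ranges over an interval $[0,\delta_0]$ on which the contraction argument of Section \ref{sect:estimate} applies. Write $\|\cdot\|_*$ for the norm of $L^2(\Omega;X)$. From $Y^\delta = \Gamma_0(\delta \Zc(Y^\delta))$ we get
\[
	\|Y^\delta - Y^{\delta'}\|_* \leq \tfrac12 \|Y^\delta - Y^{\delta'}\|_* + L |\delta - \delta'| \, \|\Zc(Y^{\delta'})\|_*.
\]
The choice $\delta' = 0$ shows that $\|Y^\delta\|_*$ is bounded. The same inequality and \eqref{eq:Z} then give
\[
	\Eb \|\Zc(Y^\delta) - \Zc(Y^{\delta'})\|_X^2 \leq C |\delta - \delta'|^2.
\]
By the Kolmogorov continuity theorem, $\delta \mapsto \Zc(Y^\delta)$ has a continuous $X$-valued modification $Z^\delta$ on $[0,\delta_0]$.

Redefine $\Ue$ as $\Gamma_0(\delta Z^\delta)$ on the event that the latter has norm less than $K$. By \eqref{eq:agree} this changes each $\Ue$ only on a null set. Almost surely $\delta Z^\delta \to 0$ as $\delta \to 0+$, so the event occurs for all small $\delta$. Now \eqref{eq:taylor} gives
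\[
	\frac{\Ue - U^0}{\sqrt{\eps}} = \Lambda Z^\delta + O\left( \delta \|Z^\delta\|_X^2 \right) \to \Lambda \Zc(U^0) = \hat U
\]
in $X$ almost surely. \qed

\end{document}
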